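# Exact stability diagram of a Bose–Einstein condensate with higher-order interactions in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the dynamically stable, nodeless, current-free extended states of the one-dimensional Gross–Pitaevskii equation with higher-order interaction in an optical lattice. No trial function is used, and the depth and density are arbitrary. Stable states exist if and only if $g(1-\sigma R)>0$, where $g$ is the sign of the scattering length, $\sigma$ is the higher-order coefficient, and $R$ depends only on the linear Bloch ground state. They are necessarily periodic and form a single branch, with concave chemical potential. We prove that $R$ increases strictly with the depth. For $\sigma>0$, repulsive condensates can therefore be stable only below a critical depth, and attractive ones only above the same depth. For attraction we obtain the exact deep-lattice law for the largest stable density. We also treat a weak harmonic trap and finite perturbations.

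## I. Introduction

Dynamical instability limits the lifetime of Bose–Einstein condensates (BECs) in optical lattices (OLs) [1]. For contact interactions, it is usually analysed with envelope equations at small amplitude [2], or with the Bogoliubov equations and their hydrodynamic limit [3].

Near a narrow Feshbach resonance, the momentum dependence of the scattering amplitude also matters. It adds to the Gross–Pitaevskii (GP) equation a higher-order interaction (HOI) proportional to the Laplacian of the density [4,5]. The same term describes weakly nonlocal optical media. Without a lattice, the resulting modulational instability (MI) is known exactly [6,7].

Wamba, Sabari, Porsezian, Mohamadou and Kofané [8] studied the HOI together with the lattice $V_s\cos^2x$, using a three-wave variational ansatz. Without the harmonic trap, their condition for MI of a carrier of amplitude $A_0$ at wave number $q$ factorizes as

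$$
(V_s+2q^2)\left[V_s+2q^2+4gA_0^2(1-\sigma q^2)\right]<0. \tag{1}
$$

They proposed that a deep lattice can stabilize an attractive BEC. Sabari *et al.* [9] later added three-body interactions within the same scheme. Condition (1) cannot be exact, however. Reversing the sign of $V_s$ only translates the lattice and shifts the energy, whereas it changes Eq. (1).

The rigorous results known to us concern other regimes. For the cubic equation, Bronski *et al.* [10] established the stability of nodeless repulsive states. Bronski and Rapti [11] gave a sufficient spectral condition for MI and evaluated it at small amplitude. With HOI, Bao, Cai and Ruan [12] studied the existence, uniqueness and Thomas–Fermi limits of trapped ground states. Gap solitons with weak nonlocality were considered in Ref. [13], and lattice stabilization by dipolar forces in Ref. [14].

Here we replace Eq. (1) by a necessary and sufficient criterion. The sign of an effective interaction is expected to decide stability at small amplitude [2]. We prove that it decides whether a stable nodeless extended state exists at *any* density, periodic or not. Our picture of a minimal stable branch ending at a fold is borrowed from elliptic equations with convex nonlinearities [15]. In the present problem, the role of convexity is played by the third derivative of the quantum-pressure energy.

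Section II presents the model. Section III derives the criterion and applies it to repulsion and attraction. Section IV treats the trap and finite perturbations, and Sec. V concludes.

## II. Theoretical model

We use the dimensionless equation of Ref. [8],

$$
i\phi_t=-\phi_{xx}+W\phi+g|\phi|^2\phi+\eta\,(|\phi|^2)_{xx}\,\phi ,\qquad \eta=g\sigma,\quad g=\pm1. \tag{2}
$$

After a translation and a shift of energy we may write

$$
W=V+\alpha(x-x_0)^2,\qquad V=V_s\sin^2x,\qquad V_s\ge0 .
$$

Thus $V_s$ now denotes the absolute depth. The position $x_0$ plays no role. The particle number $N$ is conserved, as is the energy

$$
E=\int\Big[|\phi_x|^2+W|\phi|^2+\frac g2|\phi|^4-\frac\eta2\big((|\phi|^2)_x\big)^2\Big]dx .
$$

A nodeless, current-free stationary state is $\phi=ue^{-i\mu t}$ with $u>0$. Its density $\rho=u^2$ solves

$$
F[\rho]\equiv-\frac{u''}{u}+W-\mu+g\rho+\eta\rho''=0. \tag{3}
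$$

Put $p=1-2\eta\rho$. Where $p<0$, short waves obey $\omega^2\simeq pq^4$ and the evolution is ill posed. We therefore consider only *regular* states, meaning that $\rho$ is bounded and $\inf p>0$. The second condition is automatic for $\eta\le0$.

An **extended state** is a regular state with $\alpha=0$ and $\int\rho\,dx=\infty$. It is not assumed periodic. A **trapped state** is a regular state with $\alpha>0$ that vanishes at infinity.

The usual substitution $w=\int_0^u\sqrt{1-2\eta s^2}\,ds$ [16] gives

$$
\frac{uF[\rho]}{\sqrt p}=-w''+\frac{u}{\sqrt p}\,(W-\mu+g\rho). \tag{4}
$$

A stationary state thus satisfies $w''=c(x)w$. A nonnegative solution is consequently either positive or identically zero, and trapped states decay rapidly together with their derivatives.

For $\alpha=0$ the coefficient $c$ is bounded, and the Riccati equation for $w'/w$ gives $|w'/w|\le\sup|c|^{1/2}$. Hence $u'/u$, $u''/u$ and each derivative of $u$ are bounded. These bounds are uniform as long as $|\mu|$, $\sup\rho$ and $1/\inf p$ stay bounded.

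Brackets $\langle\cdot\rangle$ denote the average over one period $\pi$, and $(\cdot,\cdot)$ is the $L^2$ product. Let $\mu_0$ be the bottom of the spectrum of $-\partial_x^2+V$. Let $f_0$ be the density of its periodic ground state, with $\langle f_0\rangle=1$. We define

$$
R=\frac{\langle f_0'^2\rangle}{\langle f_0^2\rangle},\qquad U=g\langle f_0^2\rangle(1-\sigma R). \tag{5}
$$

## III. Analytical results

### A. Linearization and instability criterion

Setting $\phi=(u+a+ib)e^{-i\mu t}$ and linearizing gives

$$
\partial_t(a,b)=\mathcal L(a,b)=(L_-b,\,-L_+a),
$$

$$
L_-=-\partial_x^2+\frac{u''}{u},\qquad L_+a=L_-a+2g\rho a+2\eta u(ua)''.
$$

A state is called *stable* if the spectrum of $\mathcal L$ in $L^2\times L^2$ is purely imaginary.

The principal part of $L_+$ is $-\partial_xp\,\partial_x$. For a regular state, $L_\pm$ are therefore self-adjoint with a common form domain $X$. We have $(b,L_-b)=\int\rho|(b/u)'|^2\ge0$ and, for real $a$, $(a,L_+a)=2Q[ua]$, where

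$$
Q[v]=\int\Big[\frac\rho2\Big(\Big(\frac v\rho\Big)'\Big)^2+gv^2-\eta v'^2\Big]dx=\int vHv\,dx, \tag{6}
$$

$$
Hv=-\frac1{2\rho}\Big(\rho\Big(\frac v\rho\Big)'\Big)'+gv+\eta v''.
$$

The Sturm–Liouville operator $H$ is the linearization of $F$. We write $Q\ge0$ when this holds for all compactly supported $v\in H^1$, which is equivalent to $L_+\ge0$. We now adapt the Vakhitov–Kolokolov argument [17].

First suppose $L_+\ge0$. Assume that $(\mathcal L-s)(a_j,b_j)\to0$ for a normalized sequence, with $\mathrm{Re}\,s\ne0$. The sequence is bounded in $X$. Pairing the two equations with $b_j$ and $a_j$ gives

$$
\mathrm{Re}\,s\,\big[(b_j,L_-b_j)+(a_j,L_+a_j)\big]\to0 .
$$

Both terms are nonnegative, so both tend to zero. The Cauchy–Schwarz inequality then gives $s\|a_j\|^2=(a_j,L_-b_j)+o(1)\to0$, and likewise $b_j\to0$. This contradicts the normalization. The same argument applies to $\mathcal L^*$, so $s$ is not in the spectrum.

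Next suppose $(a,L_+a)<0$ for some $a\perp\ker L_-$. By a spectral cutoff we may assume $(a,L_-^{-1}a)<\infty$. For $0<\epsilon\le1$, define

$$
\Gamma_\epsilon^2=\sup_{a\in X\setminus\{0\}}\frac{-(a,L_+a)}{(a,(L_-+\epsilon)^{-1}a)} .
$$

This is finite, because $L_+\ge c(L_-+1)-C$ with $c>0$, and $\|a\|^4\le(a,(L_-+1)a)\,(a,(L_-+1)^{-1}a)$. As $\epsilon\downarrow0$, $\Gamma_\epsilon$ decreases to a limit $\Gamma>0$.

The spectrum of $S_\epsilon=L_++\Gamma_\epsilon^2(L_-+\epsilon)^{-1}$ starts at zero. Choose $a$ with $\|a\|=1$ and $\|S_\epsilon a\|\le\epsilon$, and put $b=\Gamma_\epsilon(L_-+\epsilon)^{-1}a$. Then $(\mathcal L-\Gamma_\epsilon)(a,b)=(-\epsilon b,-S_\epsilon a)$. Hence $\Gamma$ belongs to the spectrum of $\mathcal L$.

Finally, $\ker L_-$ is spanned by $u$ for a trapped state, and is trivial for an extended state. We have obtained the following criterion.

**Lemma 1.** *An extended state is stable if and only if $Q\ge0$. A trapped state is stable if $Q\ge0$, and unstable if $(a,L_+a)<0$ for some $a\perp u$.*

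For a periodic state, the argument also applies to each Bloch wave number $0<|q|\le1$. That mode is unstable exactly when the lowest Bloch eigenvalue of $L_+$ at $q$ is negative. This eigenvalue increases with $|q|$ [18], so an unstable band always extends down to long waves.

### B. A comparison principle

Let $\rho$ be a regular solution with $Q\ge0$, and let $r$ be any positive $C^2$ function with $F[r]\ge0$. Put $z=r/\rho$, $y=z'/z$ and $v=\rho-r$. We use

$$
\frac{(\sqrt r)''}{\sqrt r}-\frac{u''}{u}=\frac{(\rho z')'}{2\rho z}-\frac{y^2}{4}
$$

to eliminate $gv+\eta v''$ from $Hv$. The interaction terms then drop out:

$$
Hv=-F[r]-\frac{1-z}{2\rho z}(\rho z')'+\frac{y^2}{4}. \tag{7}
$$

Let $v_+=\max(v,0)$, and let $\chi$ be a smooth cutoff. Then

$$
Q[\chi v_+]=\int\chi^2v_+Hv\,dx+\int\frac{p}{2\rho}\chi'^2v_+^2\,dx .
$$

Inserting Eq. (7) and integrating by parts once, we find

$$
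Q[\chi v_+]=\int_{z<1}\rho(1-z)\Big[-\chi^2F[r]-\frac{1+2z}{4}\chi^2y^2+(1-z)\Big(\chi\chi'y+\frac p2\chi'^2\Big)\Big]dx .
$$

The left side is nonnegative, and $|\chi\chi'y|\le\chi^2y^2/8+2\chi'^2$. Therefore

$$
\int_{z<1}\chi^2\rho(1-z)\Big(F[r]+\frac{y^2}{8}\Big)dx\le C\int\chi'^2dx .
$$

Take $\chi=\chi_0(x/L)$, with $\chi_0=1$ near zero, and let $L\to\infty$. The right side tends to zero, so $z'=0$ and $F[r]=0$ wherever $z<1$.

If that set is not empty, $z$ is a constant smaller than one on the whole line. Then $F[\rho]=F[r]=0$ implies $\rho+\sigma\rho''=0$. This equation has no bounded positive solution for any $\sigma$, so the set is empty.

**Lemma 2.** *If $\rho$ is a regular solution with $Q\ge0$, then $\rho\le r$ for every positive $r$ with $F[r]\ge0$.*

For $\alpha=0$ we may take $r(x)=\rho(x\pm\pi)$ and $r(x)=\rho(-x)$. Hence **every stable extended state is $\pi$-periodic and even**.

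We shall also need an existence statement. Let $r$ be bounded and positive, with $\inf(1-2\eta r)>0$ and $F[r]>0$ almost everywhere. Assume that $\mu$ exceeds the bottom of the spectrum of $-\partial_x^2+W$. If $\alpha=0$, assume that $r$ is $\pi$-periodic and work on one period. We minimize

$$
E-\mu N=\int\big[w'^2+(W-\mu)u^2+gu^4/2\big]dx
$$

over $0\le w\le w_r$, where $w_r$ corresponds to $r$.

A minimizer exists, because $u$ is bounded and either the domain is compact or the trap is confining. It is nonzero by the assumption on $\mu$. By Eq. (4), $0$ is a subsolution and $w_r$ is a supersolution of a semilinear equation. A minimizer between such a pair solves that equation (Ref. [19], Theorem I.2.4 and its proof, applied on bounded intervals).

The strong maximum principle gives $0<w<w_r$. All small local variations are therefore admissible, as are all small periodic ones when $\alpha=0$. The second variation is thus nonnegative.

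**Lemma 3.** *Under these assumptions there is a solution $0<\rho<r$ with $Q\ge0$. It is periodic for $\alpha=0$ and trapped for $\alpha>0$.*

### C. The stable branch

Let $\alpha=0$. By Lemma 2 we need only consider $\pi$-periodic states. Let $\lambda$ be the lowest periodic eigenvalue of $H$. It is simple, has an eigenfunction $\psi>0$, and is the bottom of the spectrum on the line [18]. Stability therefore means $\lambda\ge0$.

Write $\rho=nf$ with $\langle f\rangle=1$, so that $n$ is the mean density. Equation (3) becomes

$$
-\frac{(\sqrt f)''}{\sqrt f}+V-\mu+n(gf+\eta f'')=0 . \tag{8}
$$

Its linearization is $(\delta f,\delta\mu)\mapsto nH\delta f-\delta\mu$, with $\langle\delta f\rangle=0$. This map is Fredholm of index zero. It is injective when $\lambda\ge0$, because $H$ is then strictly positive on functions of zero mean. The same holds at $n=0$, where $(f,\mu)=(f_0,\mu_0)$ and $nH$ is replaced by its limit.

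A locally unique smooth curve, parametrized by $n$, thus passes through every stable state and through the linear ground state. Along it, $v=\partial_n\rho$ satisfies

$$
Hv=\mu_n,\qquad\langle v\rangle=1,\qquad\lambda\langle v\psi\rangle=\mu_n\langle\psi\rangle . \tag{9}
$$

Pairing the first equation with $f$ gives $\mu_n=\langle(gf+\eta f'')v\rangle$. In particular, $\mu_n(0)=U$.

Differentiate once more and pair with $v$. Since $\langle\rho_{nn}\rangle=0$, we find that $\mu_{nn}$ is the third derivative of the mean energy in the direction $v$. Only the quantum-pressure term contributes, and

$$
\frac{d^2}{dt^2}\,\frac{(\rho'+tv')^2}{4(\rho+tv)}=\frac{(\rho v'-\rho'v)^2}{2(\rho+tv)^3}.
$$

Consequently

$$
\mu_{nn}=-\frac32\Big\langle v\Big(\Big(\frac v\rho\Big)'\Big)^2\Big\rangle . \tag{10}
$$

If $\lambda>0$, then $H^{-1}1>0$, so Eq. (9) gives $\mu_n>0$ and $v>0$. If $\lambda=0$, it gives $\mu_n=0$ and $v\propto\psi$, so again $v>0$. Thus $\mu_{nn}\le0$ at every stable state.

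At a marginal state, $\lambda=0$, the inequality is strict. Otherwise $v\propto\rho$, and $H\rho=g(\rho+\sigma\rho'')=0$, which is impossible. Moreover, $\lambda$ has the sign of $\mu_n$ wherever $v>0$. So *near a marginal state, the curve is stable at lower density and unstable at higher density.*

Now start from any stable state and decrease $n$. By the last statement, stability cannot be lost. Both $\rho$ and $\mu$ decrease, so regularity is preserved. Multiplying Eq. (3) by $\rho$ and averaging gives

$$
\mu n=\langle u'^2+V\rho\rangle+\langle\rho H\rho\rangle\ge\mu_0n . \tag{11}
$$

The bounds of Sec. II therefore hold uniformly. They make the family $f$ compact and bounded away from zero, so the curve continues to $n=0$. There it tends to a positive periodic solution of the linear problem, which must be $(f_0,\mu_0)$.

Every stable state thus lies on the curve issuing from the linear ground state. Along the part just traversed, $\mu_n$ is positive in the interior and nonincreasing in $n$. Hence $U=\mu_n(0)>0$. Conversely, if $U>0$, then $v>0$ and $\mu_n>0$ for small $n$, so $\lambda>0$.

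Let $n_c$ be the supremum of the stable densities, and suppose that it is finite. Concavity gives $\mu\le\mu_0+Un$, and Eq. (11) gives $\langle u'^2\rangle\le\mu n$. So $\rho$ stays bounded as $n\uparrow n_c$. Unless $\min p\to0$, it converges to a stable state. This state must be marginal, since the stable curve could otherwise be continued.

**Theorem 1.** *Stable extended states exist if and only if*

$$
\boxed{\,g\,(1-\sigma R)>0\,.} \tag{12}
$$

*They then form a single smooth branch of periodic states, issuing from the linear ground state and parametrized by the mean density $n$. Along it, $\rho$ increases pointwise and $\mu$ is increasing and concave. Exactly one of the following occurs:*

- *(a) The stable range is $0<n\le n_c<\infty$, with $\mu_n(n_c)=0$ and $\mu_{nn}(n_c)<0$.*
- *(b) The stable range is $0<n<n_c$, with $\eta>0$ and $\max\rho\to1/(2\eta)$ as $n\uparrow n_c$.*
- *(c) The stable range is $0<n<\infty$.*

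*Every other extended state has a positive real growth rate in its spectrum.*

Apart from the remark on evenness, the derivation applies to any smooth periodic potential.

### D. The critical lattice depth

We now show that $R$ is strictly increasing in $V_s$. Put $h=V_s/4>0$ and $e=V_s/2-\mu_0$, so that $V-\mu_0=e-2h\cos2x$. Expand $f_0=\sum_jc_je^{2ijx}$, with $c_0=1$ and $c_{-j}=c_j$.

In the Fourier basis, the Hamiltonian is tridiagonal with negative off-diagonal entries. The coefficients of $\sqrt{f_0}$ are therefore positive, and so are the $c_j$.

The density satisfies $f_0'''=4(V-\mu_0)f_0'+2V'f_0$. For $j\ge1$ this reads

$$
\beta_jc_j=(2j-1)c_{j-1}+(2j+1)c_{j+1},\qquad\beta_j=\frac{2j(j^2+e)}{h}. \tag{13}
$$

Let a dot denote $d/dh$, and set $D_j=(2j-1)(\dot c_jc_{j-1}-c_j\dot c_{j-1})$. Differentiating Eq. (13) yields

$$
D_{j+1}-D_j=\dot\beta_jc_j^2=\frac{2j}{h^2}\,(h\dot e-e-j^2)\,c_j^2 .
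$$

First-order perturbation theory gives $\dot e=2c_1$, and second-order perturbation theory gives $\ddot e>0$. Thus $D_1=\dot c_1>0$. Also $D_j\to0$ as $j\to\infty$, by smoothness.

The increments of $D_j$ are nonnegative up to some index, possibly none, and strictly negative afterwards. It follows that every $D_j$ is positive. In other words, $\dot c_j/c_j$ increases strictly with $|j|$.

Finally, $R$ is the mean of $4j^2$ for probabilities proportional to $c_j^2$. For these probabilities,

$$
\dot R=2\,\mathrm{Cov}\big(4j^2,\ \dot c_j/c_j\big)>0,
$$

because both arguments increase with $|j|$.

The limits follow from the standard Mathieu asymptotics [20]. In a shallow lattice, $f_0=1+h\cos2x+O(h^2)$, so $R\sim V_s^2/8$. In a deep lattice, $f_0$ approaches a multiple of $\exp(-\sqrt{V_s}\,x^2)$ in each well, so $R\sim\sqrt{V_s}$.

There is also a simple bound. Multiplying the linear equation by $f_0^{3/2}$ gives $\langle f_0'^2\rangle=\frac43\langle(\mu_0-V)f_0^2\rangle$. Since $V\le V_sx^2$ implies $\mu_0\le\sqrt{V_s}$, we get $R<\frac43\sqrt{V_s}$.

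**Theorem 2.** *The function $R(V_s)$ increases strictly from $0$ to $\infty$. For each $\sigma>0$ there is a unique depth $V_*(\sigma)$ at which $\sigma R=1$. It decreases with $\sigma$, exceeds $9/(16\sigma^2)$, and satisfies*

$$
V_*\sim\sigma^{-2}\quad(\sigma\to0),\qquad V_*\sim\sqrt{8/\sigma}\quad(\sigma\to\infty).
$$

### E. Dynamical instability for two-body repulsion

Let $g=+1$. For $\sigma\le0$, every term in Eq. (6) is nonnegative. This is the convexity used in Ref. [12]. All extended and trapped states are stable, at every depth, and case (c) of Theorem 1 holds. The unstable window that Eq. (1) predicts for negative lattice strength therefore does not exist for these states.

For $\sigma>0$, stable extended states exist exactly when $V_s<V_*(\sigma)$, and regularity gives $n_c\le1/(2\sigma)$. At $V_s=0$ we recover the known bound $2\sigma n<1$ for the uniform condensate [6,7].

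For $V_s\ge V_*(\sigma)$, every extended state is unstable, however dilute. The lattice moves the Fourier weight of the density to wave numbers at which the coupling $g(1-\sigma q^2)$ is attractive.

### F. Dynamical instability for two-body attraction

Let $g=-1$. For $\sigma\le0$, no lattice stabilizes any extended state. For $\sigma>0$, stabilization occurs exactly when $V_s>V_*(\sigma)$.

By contrast, Eq. (1) predicts stability for $V_s>4A_0^2$ and every $\sigma\ge0$. At $\sigma=1/4$, a value used in Ref. [8], Theorem 2 excludes stability at all densities for $V_s\le9$.

Assume now that $\sigma>0$ and $V_s>V_*$. Averaging Eq. (3), with $\ell=u'/u$, gives

$$
\mu+n+\langle\ell^2\rangle=V_s/2 . \tag{14}
$$

Since $\mu\ge\mu_0>0$ and $\eta<0$, case (a) holds, with $n_c<V_s/2$. We next determine $n_c$ in a deep lattice.

Put $\epsilon=1/V_s$, $\rho=V_sP$ and $\mu=V_sm$. Then

$$
\epsilon F=-\epsilon(\ell'+\ell^2)+\sin^2x-m-P-\sigma P'' . \tag{15}
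$$

Dropping the first term leads to a free-boundary problem of the type met in Ref. [12].

*Limiting profiles.* Let $k=\sigma^{-1/2}$ and $\xi_*=\frac\pi2\min(1,\sqrt\sigma)$. For $0<\xi\le\xi_*$, we seek an even solution of

$$
\sigma P''+P=\sin^2x-m\quad(|x|<\xi),\qquad P(\xi)=P'(\xi)=0 .
$$

Such a solution obeys

$$
P'\cos kx+kP\sin kx=k^2\int_0^x(\sin^2s-m)\cos ks\,ds . \tag{16}
$$

It exists, and is unique, exactly when

$$
m=m(\xi)\equiv\frac{\int_0^\xi\sin^2x\cos kx\,dx}{\int_0^\xi\cos kx\,dx}.
$$

This is a positively weighted average of an increasing function. Hence $m(\xi)$ is strictly increasing and $m(\xi)<\sin^2\xi$.

The right side of Eq. (16) is negative on $(0,\xi)$. So $P/\cos kx$ decreases to zero, and $P>0$ for $|x|<\xi$. Extend $P$ by zero in the cell, and then periodically. The resulting $C^{1,1}$ function $P_\xi$ satisfies

$$
\sin^2x-m(\xi)-P_\xi-\sigma P_\xi''\ge0 .
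$$

Write $m_*=m(\xi_*)$.

*Lower bound on the chemical potential.* Fix $0<m<m_*$. Mollify $P_{\xi_*}$ and add a small positive constant. For the resulting function, Eq. (15) is strictly positive once $\epsilon$ is small. Also $mV_s>\mu_0$ for large $V_s$. Lemma 3 then provides a stable state with $\mu=mV_s$. Hence

$$
\liminf_{V_s\to\infty}\mu(n_c)/V_s\ge m_* .
$$

*Limit of the marginal states.* Let $(P_\epsilon,m_\epsilon)$ be the rescaled state at $n=n_c$. By Eq. (14), each of $m_\epsilon$, $\langle P_\epsilon\rangle$ and $\epsilon\langle\ell^2\rangle$ is at most $1/2$. Multiplying Eq. (15) by $P_\epsilon$ gives

$$
\sigma\langle P_\epsilon'^2\rangle\le\langle P_\epsilon^2\rangle+\tfrac14 .
$$

Since $\max P_\epsilon\le\frac12+\pi\langle|P_\epsilon'|\rangle$, the family is bounded in $H^1$. Along a subsequence, $P_\epsilon\to P$ uniformly and $m_\epsilon\to m\ge m_*$. The limit has three properties.

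1. Since $\epsilon\ell\to0$ in $L^2$, Eq. (15) gives $\sigma P''+P\le\sin^2x-m$ as distributions. Equality holds on $\{P>0\}$, where $\ell=P_\epsilon'/(2P_\epsilon)$ is locally bounded in $L^2$. As $P''$ is bounded above and $P\ge0$, we have $P'=0$ at every zero of $P$.

2. For smooth $v$ compactly supported in $\{P>0\}$, the first term of Eq. (6) is $O(\epsilon)$. Stability therefore gives $\sigma\int v'^2\ge\int v^2$. Each component of $\{P>0\}$ thus has length at most $\pi\sqrt\sigma$.

3. Differentiating Eq. (3) gives $H\rho'=-V'\le0$ on $(0,\pi/2)$, and $\rho'$ vanishes at both ends. Since $H\ge0$ on the line, its Dirichlet problem on this interval is strictly positive. The maximum principle gives $\rho'\le0$ there. So $P$ is even and nonincreasing on $(0,\pi/2)$.

The case $P\equiv0$ is excluded by property 1, because $m>0$. It follows that $P=P_\xi$ and $m=m(\xi)$ for some $\xi\le\xi_*$. The inequality $m\ge m_*$ now forces $\xi=\xi_*$. The limit is thus independent of the subsequence, and

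$$
\frac{n_c}{V_s}\to\langle P_{\xi_*}\rangle=\frac1\pi\int_{-\xi_*}^{\xi_*}(\sin^2x-m_*)\,dx .
$$

Elementary integration gives $m_*=\frac12\big[1+\cos(2\xi_*)/(4\sigma-1)\big]$, and hence the following law.

**Theorem 3.** *For $g=-1$ and fixed $\sigma>0$, $n_c/V_s\to\kappa(\sigma)>0$ as $V_s\to\infty$, where*

$$
\kappa(\sigma)=\begin{cases}\dfrac1{2\pi}\left[\dfrac{\pi\sqrt\sigma\,\cos(\pi\sqrt\sigma)}{1-4\sigma}-\sin(\pi\sqrt\sigma)\right],&0<\sigma<1,\\[3mm]\dfrac1{2(4\sigma-1)},&\sigma\ge1 .\end{cases} \tag{17}
$$

*The value at $\sigma=1/4$ is defined by continuity.*

Any density can therefore be stabilized, and at high density the required depth is asymptotic to $n/\kappa(\sigma)$. A stronger HOI always lowers $V_*$. For $\sigma>1$, however, it raises the depth needed at high density.

## IV. Harmonic trap and finite perturbations

We first show that a weak trap selects the same states.

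Let $\rho$ be a stable extended state, with chemical potential $\mu>\mu_0$. In the trap, $F[\rho]=\alpha(x-x_0)^2$. For small $\alpha$, the bottom of the spectrum of $-\partial_x^2+W$ lies below $\mu$. Lemmas 1 and 3 then give a stable trapped state $\rho_\alpha<\rho$ with $Q\ge0$ and the same $\mu$.

By Eq. (4), any sequence $\alpha\to0$ has a subsequence along which $\sqrt{\rho_\alpha}$ converges locally in $C^2$. The limiting density $\tilde\rho\le\rho$ solves the untrapped equation. It cannot vanish, since $L_+\ge0$ would then imply $-\partial_x^2+V-\mu\ge0$. Lemma 2 gives $\rho\le\tilde\rho$. Hence $\rho_\alpha\to\rho$.

Conversely, suppose that trapped states $u_\alpha$ converge locally in $C^2$ to an unstable extended state $u$. By Lemma 1, there is a compactly supported $a$ with $(a,L_+a)<0$. Put $\zeta=\chi_0(x/L)\,u$, with $0\le\chi_0\le1$, and

$$
a_\alpha=a-\frac{(a,u_\alpha)}{(\zeta,u_\alpha)}\,\zeta .
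$$

As $L\to\infty$, we have $(\zeta,u)\to\infty$ and $\|\zeta\|_{H^1}^2\le C[(\zeta,u)+1]$. Taking first $L$ large and then $\alpha$ small therefore makes the correction arbitrarily small in $H^1$. For fixed $L$, the coefficients of the trapped $L_+$ converge on the support of $a_\alpha$. Thus $a_\alpha$ is a negative direction of that operator, and it is orthogonal to $u_\alpha$. By Lemma 1, $u_\alpha$ is unstable.

**Theorem 4.** *An extended state is a local $C^2$ limit of stable trapped states as $\alpha\to0$ if and only if it lies on the stable branch of Theorem 1.*

This theorem concerns stationary condensates. It does not describe the simulations of Ref. [8], which start from nonstationary profiles.

We finally consider finite perturbations, using the standard energy method [21]. Take $\alpha=0$, a state on the branch with $0<n<n_c$, and a ring of $M$ lattice periods. Since $\lambda>0$, we have $Q[v]\ge c\|v\|_{H^1}^2$, with $c>0$ independent of $M$.

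For $\phi=\sqrt{\rho+v}\,e^{i\theta}$, the conserved quantity $G=E-\mu N$ expands as

$$
G[\phi]-G[u]=\int(\rho+v)\theta_x^2\,dx+\tfrac12Q[v]+O\big(\|v\|_\infty\|v\|_{H^1}^2\big).
$$

In one dimension, $\|v\|_\infty\le C\|v\|_{H^1}$ uniformly in $M$. So $G[\phi]-G[u]$ is bounded above and below by positive multiples of

$$
\mathcal D=\|v\|_{H^1}^2+\|\theta_x\|_{L^2}^2
$$

whenever $\mathcal D$ is small. By continuity in time, $\mathcal D(0)\le\delta$ implies $\mathcal D(t)\le C\mathcal D(0)$ for as long as a smooth solution exists. The constants $\delta$ and $C$ do not depend on the size of the ring.

## V. Conclusion

We have obtained the exact stability diagram of regular, nodeless, current-free extended condensates with HOI in an OL.

| | $\sigma\le0$ | $\sigma>0,\ V_s<V_*$ | $\sigma>0,\ V_s>V_*$ |
|---|---|---|---|
| **Repulsion** | all stable | one stable branch, $n_c\le1/(2\sigma)$ | all unstable |
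| **Attraction** | all unstable | all unstable | one stable branch, $n_c\sim\kappa V_s$ as $V_s\to\infty$ |

At $V_s=V_*$, all such states are unstable for both signs of $g$. The lattice stabilization proposed in Ref. [8] does occur, but it requires $\sigma R>1$. The same inequality destabilizes a repulsive condensate. The classification persists in the weak-trap limit.

States with nodes or currents, and borderline states with $\sup2\eta\rho=1$, are not covered. We have not proved that $n_c$ is monotone in $V_s$, nor decided in general between endings (a) and (b) for repulsion. The nonlinear estimate does not assert global existence of solutions.
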